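\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Discrete Directional Gabor Frames via Normal Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Czaja, Manning, Murphy, and Stubbs that certain discrete systems of Gabor ridge functions are frames for $L^2([-\frac12,\frac12]^d)$. Apart from elementary Fourier analysis, it uses only Montel's theorem and the fact that a nonzero entire function has isolated zeros. Both frame bounds come from one power series, and no form of Kadec's $\frac14$-Theorem is needed. The proof also removes a hypothesis: the spectrum of the window need not meet $[-\frac14,\frac14]$. Explicit frame bounds are included.
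\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

A \emph{Gabor system} consists of translations and modulations
\[
g^{m,n}(s)=e^{2\pi i ms}g(s-n)
\]
of a single window $g\in L^2(\R)$, with $(m,n)$ in a discrete set. Such systems go back to Gabor's work on communication \cite{Gabor}. Composing $g^{m,n}$ with the map $x\mapsto u\cdot x$, where $u$ is a unit vector in $\R^d$, gives a ridge function that detects oscillation in the direction $u$.

Grafakos and Sansing \cite{GS} obtained continuous and semi-discrete expansions in weighted versions of these ridge functions, and Christensen, Forster, and Massopust \cite{CFM} placed their results in the setting of continuous frames. In these expansions, $u$ ranges over the whole sphere. Czaja, Manning, Murphy, and Stubbs \cite{CMMS} discretized the direction as well, and gave conditions on $g$ under which the resulting system is a frame for functions supported in the unit cube.

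The purpose of this article is to simplify the proof of their theorem. The frame sum is a weighted integral, over a real parameter $\gamma$, of sums of $|\hat f|^2$ over perturbed copies of $\Z^d$. In \cite{CMMS}, these sums are bounded below one at a time. We observe instead that the samples depend analytically on $\gamma$. Parseval's identity at the single value $\gamma=0$ then suffices to bound the integral below.

Section \ref{sec2} states the theorem and discusses earlier methods. The entire proof is in Section \ref{sec3}. Section \ref{sec4}, which is not needed for the theorem, makes the lower frame bound explicit.

\section{Background}\label{sec2}

Let $d\ge1$ and $Q=[-\frac12,\frac12]^d$. We identify $L^2(Q)$ with the functions in $L^2(\R^d)$ that vanish outside $Q$, and we write $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$. For $f\in L^2(Q)$, this integral is defined for all $\xi\in\C^d$, and Parseval's identity reads $\sum_{k\in\Z^d}|\hat f(k)|^2=\|f\|_2^2$.

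\begin{defn}
A countable family $\{\phi_i\}_{i\in I}$ of functions that are square integrable on $Q$ is a \emph{frame for $L^2(Q)$}, with \emph{bounds} $0<A\le B<\infty$, if
\[
A\|f\|_2^2\le\sum_{i\in I}|\langle f,\phi_i\rangle|^2\le B\|f\|_2^2
\qquad\text{for all } f\in L^2(Q).
\]
\end{defn}

\begin{defn}\label{system}
Fix $\omega>0$ and any set $\Gamma\subset S^{d-1}\times\R$ that $(u,m)\mapsto mu$ maps bijectively onto $\Z^d$. Put $\Lambda_\omega=\{(m,n,u):(u,m)\in\Gamma,\ n\in\omega\Z\}$. The \emph{directional Gabor system} with window $g$ consists of the functions
\[
g_{m,n,u}(x)=e^{2\pi i mu\cdot x}g(u\cdot x-n),\qquad (m,n,u)\in\Lambda_\omega.
\]
\end{defn}

We denote by $(u_k,m_k)$ the element of $\Gamma$ with $m_ku_k=k$. Since $|m_k|=\|k\|_2$, bounded subsets of $\Lambda_\omega$ are finite, so $\Lambda_\omega$ is discrete. The main result of \cite{CMMS}, Theorem 5.6 in the arXiv version, is the following.

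\begin{thm}[Czaja, Manning, Murphy, Stubbs]\label{original}
Suppose that $g\in L^2(\R)$, that $\hat g$ has compact support, and that
\begin{equation}\label{packing}
\hat g(\gamma)\,\hat g(\gamma+j/\omega)=0\quad\text{a.e., for each } j\in\Z\setminus\{0\}.
\end{equation}
If $\hat g\ne0$ on a subset of $[-\frac14,\frac14]$ of positive measure, then $\{g_{m,n,u}\}_{(m,n,u)\in\Lambda_\omega}$ is a frame for $L^2(Q)$.
\end{thm}

The proof in \cite{CMMS} is the only earlier one we know. It uses the Radon transform and the methods of Hern\'andez, Labate, and Weiss \cite{HLW} to reduce the problem, for smooth $f$, to sampling $\hat f$ at the points $k+\gamma u_k$. The upper bound comes from a $d$-dimensional version of a perturbation lemma of Duffin and Schaeffer \cite{DS}. The lower bound comes from a multivariate Kadec $\frac14$-Theorem, applied for each $|\gamma|<\frac14$.

This last step is delicate. The multivariate $\frac14$-Theorem of Sun and Zhou \cite{SZ} concerns perturbations whose $i$-th coordinate depends only on $k_i$; see also \cite{ADL}. The perturbation $\gamma u_k$ is not of this form when $d\ge2$ and $\gamma\neq0$. Their theorem for general perturbations has a smaller radius, asymptotic to $(\log 2)/(\pi d)$ \cite{Bailey2}. Our proof uses neither result, so this difficulty does not arise.

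The ingredients we use are classical, and we prove what we need. Lemma \ref{identity} is the identity from which \cite{CMMS} also proceeds. We derive it directly, in the manner of the painless expansions of Daubechies, Grossmann, and Meyer \cite{DGM}. Lemma \ref{series} is the power series estimate of Duffin and Eachus \cite{DE}, used in $d$ dimensions by Bailey \cite{Bailey1}. The principle that a normalized analytic function of controlled growth cannot be too small on a set of positive measure is familiar from the Logvinenko--Sereda theorem; see Kovrijkine \cite{Kov} and, for vector-valued functions, Bombach and Tautenhahn \cite{BT}. Our contribution is to apply a qualitative form of this principle in the parameter $\gamma$.

\section{Sufficient Conditions for a Frame}\label{sec3}

Throughout this section, $g\in L^2(\R)$ satisfies \eqref{packing} and $\hat g$ vanishes outside $[-M,M]$. In particular $\hat g\in L^1(\R)$, and we take $g$ to be continuous. To each $f\in L^2(Q)$ we associate the sequences
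\[
F(z)=\big(\hat f(k+zu_k)\big)_{k\in\Z^d},\qquad z\in\C.
\]

\begin{lem}\label{identity}
For every $f\in L^2(Q)$,
\[
\sum_{(m,n,u)\in\Lambda_\omega}|\langle f,g_{m,n,u}\rangle|^2
=\frac1\omega\int_{-M}^{M}\|F(\gamma)\|_{\ell^2}^2\,|\hat g(\gamma)|^2\,d\gamma .
\]
\end{lem}

\begin{proof}
Fix $k\in\Z^d$ and put $\varphi(\gamma)=\hat f(k+\gamma u_k)\overline{\hat g(\gamma)}$, a compactly supported function in $L^2(\R)$. Fourier inversion for $g$ and Fubini's theorem give, for $n\in\omega\Z$,
\[
\langle f,g_{m_k,n,u_k}\rangle=\int_\R\varphi(\gamma)e^{2\pi in\gamma}\,d\gamma
=\int_0^{1/\omega}\sum_{j\in\Z}\varphi(\gamma+j/\omega)\,e^{2\pi in\gamma}\,d\gamma .
\]
By \eqref{packing}, for almost every $\gamma$ the sum over $j$ has at most one nonzero term. Parseval's identity on $[0,1/\omega]$ therefore yields
\[
\sum_{n\in\omega\Z}|\langle f,g_{m_k,n,u_k}\rangle|^2=\frac1\omega\int_\R|\varphi(\gamma)|^2\,d\gamma .
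\]
Now sum over $k$.
\end{proof}

\begin{lem}\label{series}
For every $f\in L^2(Q)$, there are $a_j\in\ell^2(\Z^d)$ such that
\[
F(z)=\sum_{j=0}^\infty a_jz^j\quad\text{for all } z\in\C,
\qquad \|a_j\|_{\ell^2}\le\frac{(\pi d)^j}{j!}\|f\|_2 .
\]
In particular, $\|F(z)\|_{\ell^2}\le e^{\pi d|z|}\|f\|_2$.
\end{lem}

\begin{proof}
The power series of $e^{-2\pi izu_k\cdot x}$ converges uniformly for $x\in Q$. Hence the expansion holds in each coordinate, with
\[
a_j(k)=\frac{(-2\pi i)^j}{j!}\int_Q (u_k\cdot x)^jf(x)e^{-2\pi ik\cdot x}\,dx .
\]
Multiply out $(u_k\cdot x)^j$ into $d^j$ monomials $u_k^\alpha x^\alpha$, with $|\alpha|=j$. Each contributes $u_k^\alpha\,\widehat{x^\alpha f}(k)$ to the integral. Since $|u_k^\alpha|\le1$, Parseval's identity bounds the $\ell^2$ norm of this sequence by $\|x^\alpha f\|_2\le2^{-j}\|f\|_2$. The triangle inequality gives the bound on $a_j$, and so the series also converges in $\ell^2$.
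\end{proof}

We can now prove Theorem \ref{original}, with its last hypothesis weakened to $g\ne0$.

\begin{thm}\label{main}
Let $g\in L^2(\R)$ be nonzero, and suppose that $\hat g$ has compact support and satisfies \eqref{packing}. Then $\{g_{m,n,u}\}_{(m,n,u)\in\Lambda_\omega}$ is a frame for $L^2(Q)$.
\end{thm}

\begin{proof}
Lemmas \ref{identity} and \ref{series} give the upper frame bound
\begin{equation}\label{upper}
B=\frac1\omega\int_{-M}^Me^{2\pi d|\gamma|}\,|\hat g(\gamma)|^2\,d\gamma .
\end{equation}

For the lower bound, let $\mathcal K$ be the set of entire functions $h$ with $h(0)=1$ and $|h(z)|\le e^{\pi d|z|}$ on $\C$. By Montel's theorem, $\mathcal K$ is compact for locally uniform convergence. The continuous functional
\[
J(h)=\frac1\omega\int_{-M}^M|h(\gamma)|^2\,|\hat g(\gamma)|^2\,d\gamma
\]
therefore attains a minimum $A$ on $\mathcal K$. Each $h\in\mathcal K$ has only finitely many zeros in $[-M,M]$, and $\hat g\ne0$ on a set of positive measure, so $A>0$.

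Now let $\|f\|_2=1$, so that $\|F(0)\|_{\ell^2}=1$ by Parseval's identity. By Lemma \ref{series}, the function
\begin{equation}\label{hf}
h_f(z)=\langle F(z),F(0)\rangle_{\ell^2}
\end{equation}
belongs to $\mathcal K$. Since $\|F(\gamma)\|_{\ell^2}\ge|h_f(\gamma)|$, Lemma \ref{identity} gives
\[
\sum_{(m,n,u)\in\Lambda_\omega}|\langle f,g_{m,n,u}\rangle|^2\ge J(h_f)\ge A. \qedhere
\]
\end{proof}

Neither $A$ nor $B$ depends on $\Gamma$. We also remark that a lower bound can fail at an individual value of $\gamma$. Take $d=1$, with $u_k=1$ for $k\ge0$ and $u_k=-1$ for $k<0$. Every $k+u_k$ is a nonzero integer, so $F(1)=0$ when $f$ is the indicator function of $Q$. Nevertheless, Theorem \ref{main} covers windows whose spectrum lies in an arbitrarily small neighborhood of $1$.

\section{Explicit Frame Bounds}\label{sec4}

The upper bound \eqref{upper} is already explicit. To obtain an explicit lower bound, one may replace Montel's theorem by Lagrange interpolation, as in the standard elementary proof of inequalities of Remez type. We have not tried to optimize the constant.

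\begin{prop}
Let $g$ be as in Theorem \ref{main}, with $\hat g$ supported in $[-M,M]$. Choose $\delta>0$ so that $E=\{\gamma\in[-M,M]:|\hat g(\gamma)|\ge\delta\}$ has measure $\mu>0$, and put $N=\lceil12dM\rceil$. Then
\[
\frac{\delta^2\mu}{8\omega}\left(\frac{\mu}{4eM}\right)^{2N}
\]
is a lower frame bound for $\{g_{m,n,u}\}_{(m,n,u)\in\Lambda_\omega}$.
\end{prop}

\begin{proof}
Let $\|f\|_2=1$, and let $r(t)=\operatorname{Re}h_f(t)$ for real $t$, with $h_f$ as in \eqref{hf}. Put
\[
\epsilon=\frac12\left(\frac{\mu}{4eM}\right)^N,\qquad S=\{t\in[-M,M]:|r(t)|\le\epsilon\}.
\]
It suffices to show that $|S|\le\mu/2$. Indeed, the frame sum is at least $J(h_f)$, and integrating over $E\setminus S$ then gives $J(h_f)\ge\delta^2\epsilon^2\mu/(2\omega)$, which is the stated bound.

Suppose that $|S|>\mu/2$, and let $\eta=\mu/(2N)$. The compact set $S$ cannot be covered by $N$ intervals of length $\eta$. We may therefore define $t_0,\dots,t_N\in S$ by $t_0=\min S$ and $t_{j+1}=\min\{t\in S:t\ge t_j+\eta\}$. These points satisfy $|t_i-t_j|\ge|i-j|\eta$.

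Write $\sigma=\pi dM$, so that $(1+e)\sigma\le N$. Differentiating the series in Lemma \ref{series} shows that $|r^{(N+1)}|\le(\pi d)^{N+1}e^\sigma$ on $[-M,M]$. The remainder formula for Lagrange interpolation, evaluated at $0$, gives
\[
\Big|r(0)-\sum_{j=0}^Nr(t_j)\prod_{i\ne j}\frac{t_i}{t_i-t_j}\Big|
\le\frac{\sigma^{N+1}e^\sigma}{(N+1)!}\le e^{(1+e)\sigma-N-1}<\frac12,
\]
where we used $(e\sigma)^{N+1}/(N+1)!\le e^{e\sigma}$. Since $r(0)=1$ and $N^N\le e^NN!$, it follows that
\[
\frac12<\epsilon\sum_{j=0}^N\frac{(M/\eta)^N}{j!\,(N-j)!}
=\frac{\epsilon}{N!}\left(\frac{4MN}{\mu}\right)^N
\le\epsilon\left(\frac{4eM}{\mu}\right)^N=\frac12 ,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL} O. Asipchuk, L. De Carli, W. Li, Concerning the stability of exponential systems and Fourier matrices, arXiv:2404.05469.

\bibitem{Bailey1} B. A. Bailey, Sampling and recovery of multidimensional bandlimited functions via frames, J. Math. Anal. Appl. 367 (2010) 374--388.

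\bibitem{Bailey2} B. A. Bailey, An asymptotic equivalence between two frame perturbation theorems, arXiv:1009.2045.

\bibitem{BT} C. Bombach, M. Tautenhahn, A Logvinenko--Sereda theorem for vector-valued functions and application to control theory, arXiv:2401.09159.

\bibitem{CFM} O. Christensen, B. Forster, P. Massopust, Directional time-frequency analysis via continuous frames, arXiv:1402.3682.

\bibitem{CMMS} W. Czaja, B. Manning, J. M. Murphy, K. Stubbs, Discrete directional Gabor frames, Appl. Comput. Harmon. Anal. 45 (2018) 1--21; arXiv:1602.04336.

\bibitem{DGM} I. Daubechies, A. Grossmann, Y. Meyer, Painless nonorthogonal expansions, J. Math. Phys. 27 (1986) 1271--1283.

\bibitem{DE} R. J. Duffin, J. J. Eachus, Some notes on an expansion theorem of Paley and Wiener, Bull. Amer. Math. Soc. 48 (1942) 850--855.

\bibitem{DS} R. J. Duffin, A. C. Schaeffer, A class of nonharmonic Fourier series, Trans. Amer. Math. Soc. 72 (1952) 341--366.

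\bibitem{Gabor} D. Gabor, Theory of communication, J. Inst. Electr. Eng. 93 (1946) 429--457.

\bibitem{GS} L. Grafakos, C. Sansing, Gabor frames and directional time-frequency analysis, Appl. Comput. Harmon. Anal. 25 (2008) 47--67.

\bibitem{HLW} E. Hern\'andez, D. Labate, G. Weiss, A unified characterization of reproducing systems generated by a finite family, II, J. Geom. Anal. 12 (2002) 615--662.

\bibitem{Kov} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, Proc. Amer. Math. Soc. 129 (2001) 3037--3047.

\bibitem{SZ} W. Sun, X. Zhou, On the stability of multivariate trigonometric systems, J. Math. Anal. Appl. 235 (1999) 159--167.

\end{thebibliography}

\end{document}
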